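\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{oss}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}\newtheorem{exa}[lem]{Example}}
\newenvironment{D}{\noindent{\em Proof: }}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\tM}{\tilde M}\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\mathop{\rm tr}}\newcommand{\dist}{\mathop{\rm dist}}

\title{Convexity and Chern numbers of locally conformal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the weight bundle of a compact, non-K\"ahler, locally conformal K\"ahler manifold of dimension $n\geq3$ has a metric for which every sum of $n-1$ curvature eigenvalues is positive. This happens exactly when the second Novikov number of the Lee class vanishes and the K\"ahler covering has no positive automorphic pluriharmonic function of weight $1-n$. The third Novikov number is then zero, and on a threefold all Chern numbers are zero. We deduce that a threefold of non-zero Euler characteristic has positive second Novikov number, or else contains a compact curve or surface in its K\"ahler covering. No potential, symmetry or rationality of the Lee class is assumed.
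\end{abstract}

\section{Introduction}

In $1980$ I.~Vaisman showed that a compact manifold which is locally, but not globally, conformal K\"ahler carries no K\"ahler metric \cite{Va}. What takes the place of K\"ahler geometry on such a manifold has been understood one class at a time. When the Lee form is parallel the K\"ahler covering is a cone over a Sasaki manifold, and this is the structure behind the reduction of Vaisman manifolds in \cite{GOP}. When the metric has a potential the covering is strictly pseudoconvex \cite{OV}. Oeljeklaus--Toma manifolds \cite{OT} and Kato manifolds \cite{Br1,IOP} have no potential, and are studied through their explicit constructions.

Recall that a Hermitian manifold $M$ is {\em locally conformal K\"ahler} if it is covered by a K\"ahler manifold $(\tM,\Omega)$ on which the deck group acts by homotheties. The dilation factors define a flat line bundle $L$, the {\em weight bundle}, and all the convexity just mentioned is positivity of $L$. Little of it is known in general. It is classical that $L$ has a metric whose curvature has positive trace. Recently C.~Pan, L.~Sheng and H.~You proved that $L$ is pseudoeffective \cite{PSY}, see also \cite{GO}. These results provide one positive eigenvalue, which controls sections. To control first cohomology one needs two.

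The second eigenvalue matters for the classification. On a minimal surface of class VII a non-zero Euler characteristic forces a spherical shell, hence curves, by the recent solution of the global spherical shell conjecture \cite{OA}. Whether the topology of a locally conformal K\"ahler manifold of higher dimension forces subvarieties in a similar way is part of the classification problem discussed in \cite{OV}.

Let $n\geq3$ be the complex dimension, and call $M$ {\em convex} if $L$ has a metric with curvature $\Theta$ such that $\Theta\wedge\Omega^{n-2}>0$. Denote by $\beta_k$ the Novikov numbers of the Lee class. Our main result, Theorem~\ref{main}, is that {\em a compact non-K\"ahler $M$ is convex if and only if $\beta_2=0$ and $\tM$ has no positive pluriharmonic function which is a section of $L^{1-n}$.} The last condition is automatic when $H^1(M,L^{1-n})=0$, for instance when $\pi_1(M)$ is virtually nilpotent. So convexity follows from the homotopy type of $M$ and the Lee class alone. It implies $\beta_3=0$, which is an obstruction to the existence of locally conformal K\"ahler metrics.

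In section~\ref{three} we turn to dimension three. There {\em all Chern numbers of a convex manifold vanish}, and {\em a threefold with $\chi(M)\neq0$ has $\beta_2>0$ or has a compact curve or surface in $\tM$.} This is not the full analogue of the theorem for surfaces. When $\beta_2>0$ we obtain closed positive $(1,1)$-currents, but we do not prove that they are carried by divisors, and we do not produce rational curves.

The proof starts in section~\ref{obstruction} from the duality of \cite{HL}. The obstruction to convexity is a positive $(1,1)$-current which satisfies only one scalar equation. In section~\ref{convexity} we obtain from it closed currents with values in a whole interval of powers of $L$. The new step is to apply the Hodge index inequality to the solution of a singular semilinear equation, at the only weight where that inequality makes sense on $M$.

The combination of duality and Hodge index goes back to the work of N.~Buchdahl and A.~Lamari on surfaces \cite{Bu,La}, and was used for pluriclosed currents in \cite{FS}. Measuring the loss of positivity under smoothing by a Lelong function is J.-P.~Demailly's idea \cite{De}. The positivity condition is that of \cite{TW}. On K\"ahler manifolds, vanishing of first cohomology for nef bundles and its use on threefolds appear in \cite{DP,LS}. The exceptional pluriharmonic function is the one by which M.~Brunella characterized Inoue surfaces \cite{Br2}.

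Section~\ref{examples} gives examples, among them locally conformal symplectic manifolds with no locally conformal K\"ahler structure.

\section{Locally conformal K\"ahler manifolds}\label{lck}

Throughout, $M$ is a compact connected locally conformal K\"ahler manifold of complex dimension $n\geq3$ which is not globally conformal K\"ahler. Let $(\tM,\Omega)$ be its minimal K\"ahler covering and $\Gamma$ the deck group. Thus $\gamma^*\Omega=\rho(\gamma)\Omega$ for an injective non-trivial homomorphism $\rho\colon\Gamma\to\R_+$. We write $dd^c=i\partial\db$, denote by $\tr$ the trace with respect to $\Omega$, and set $\Delta f=\tr dd^cf$ and $|\partial f|^2=\tr(df\wedge d^cf)$.

\begin{defi}
A form or current $\alpha$ on $\tM$ has {\em weight} $s\in\C$ if $\gamma^*\alpha=\rho(\gamma)^s\alpha$ for all $\gamma\in\Gamma$. The flat bundle on $M$ whose sections are the functions of weight $s$ is denoted by $L^s$.
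\end{defi}

Forms of weight $0$ descend to $M$. All integrals without a domain are over $M$, and we apply Stokes' theorem only in weight $0$.

Fix a positive smooth function $\sigma$ of weight $1$ and put $\ell=\log\sigma$. Then $\Omega/\sigma$ is a Hermitian metric on $M$ with Lee form $-d\ell$. Let $\dist$ and $dv$ be its distance and volume form. If $\alpha$ has real weight $s$, we write $|\alpha|$ for the pointwise norm of $\sigma^{-s}\alpha$ in this metric. A function $u=\ell+f$, with $f\in C^\infty(M,\R)$, gives a metric on $L$ with curvature $2dd^cu$.

\begin{defi}
We say that $M$ is {\em convex} if $dd^c(\ell+f)\wedge\Omega^{n-2}$ is a strictly positive $(n-1,n-1)$-form for some $f\in C^\infty(M,\R)$.
\end{defi}

Equivalently, every sum of $n-1$ eigenvalues of $dd^c(\ell+f)$ is positive. In particular at least two eigenvalues are positive.

\begin{lem}\label{green}
Let $1-n<s<0$. Then $-\Delta$ is an isomorphism from functions (or distributions) of weight $s$ to those of weight $s-1$. After trivializing by powers of $\sigma$, its inverse has a kernel bounded above and below by positive multiples of $\dist^{2-2n}$.
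\end{lem}

\begin{D}
The operator $\sigma\Delta$ on weight $1-n$ has a positive principal eigenfunction $g$. Since $\int\Delta g\,\Omega^n=0$ by Stokes' theorem, $\Delta g=0$. As $\rho$ is non-trivial, $g$ is not constant. The function $w=g^{s/(1-n)}$ has weight $s$ and satisfies $\Delta w\leq0$, $\Delta w\not\equiv0$. So $f\mapsto w^{-1}\sigma\Delta(wf)$ is a scalar elliptic operator on $M$ whose term of order zero is non-positive and not identically zero. By the strong maximum principle it is invertible, and its Green kernel has the stated standard bounds.
\end{D}

Multiplication by $\sigma^{-s}$ turns the natural operators on forms of weight $s$ into holomorphic families of operators on $M$. For such a family with injective symbol the dimension of the kernel takes its minimal value outside a discrete set of $s\in\C$. The same holds for the cohomology of a family of elliptic complexes. We call these values {\em generic}. The generic dimension $\beta_k$ of the de Rham cohomology $H^k(M,L^s)$ is the $k$-th Novikov number of the Lee class \cite{Pa}. When $\Gamma=\Z$ it is the rank of $H_k(\tM,\Q)$ over $\Q[t,t^{-1}]$. Let $h^{p,q}$ be the generic dimension of the Dolbeault cohomology $H^{p,q}(M,L^s)$.

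The next lemma is an instance of the Fourier--Laplace method for periodic ends \cite{Ta1}. For manifolds with potential compare \cite{OVV}.

\begin{lem}\label{hodge}
The generic dimension of the space of $\Omega$-harmonic $(p,q)$-forms of weight $s$ is $h^{p,q}$. Moreover $h^{p,q}=h^{q,p}$ and $\beta_k=\sum_{p+q=k}h^{p,q}$.
\end{lem}

\begin{D}
Let $\square$ be the Hodge Laplacian of $\Omega$, and let $\alpha$ be a $k$-form of weight $s$. If $2\,{\rm Re}\,s=k+1-n$, then $\langle\square\alpha,\alpha\rangle\Omega^n$ has weight $0$. Integration by parts and the K\"ahler identities show that on this line harmonic $k$-forms are killed by $\partial,\db,\partial^*,\db^*$. The kernel of $\square$ and the joint kernel of these five operators thus have the same generic dimension. Hence they coincide for $s$ outside a discrete set.

If $2\,{\rm Re}\,s=k-n$, then $\int\langle\alpha,\alpha\rangle\Omega^n$ is a scalar product. The Hodge theorem for elliptic complexes, with this product in degree $k$, identifies $H^k(M,L^s)$ with $\ker d\cap\ker d^*$, and $H^{p,q}(M,L^s)$ with $\ker\db\cap\ker\db^*$ for $p+q=k$. At a generic point of this line these are the full spaces of harmonic forms. Now $\square$ preserves types, and conjugation exchanges $(p,q,s)$ with $(q,p,\bar s)$.
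\end{D}

\section{The obstruction current}\label{obstruction}

In this section we suppose that $M$ is not convex. The letter $C$ denotes constants which do not depend on the parameters $\tau$, $\delta$, $t$, $T$ introduced below.

\begin{lem}\label{hb}
There is a non-zero positive $(1,1)$-current $P$ of weight $2-n$ such that
\begin{equation}\label{P}
dd^c(P\wedge\Omega^{n-2})=0,\qquad \int P\wedge dd^c\ell\wedge\Omega^{n-2}\leq0 .
\end{equation}
The measure $m=\sigma^{-1}P\wedge\Omega^{n-1}$ on $M$ satisfies $m(B(x,\tau))\leq C\tau^{2n-2}$ for all $x$ and $\tau$.
\end{lem}

\begin{D}
Among continuous real $(n-1,n-1)$-forms of weight $n-2$, the affine space of the forms $dd^c(\ell+f)\wedge\Omega^{n-2}$ misses the open cone of strictly positive forms. The Hahn--Banach theorem gives $P$.

For the last claim work on $\tM$, in K\"ahler normal coordinates $z$ centred at a point of a fixed compact set. Then $\Omega=\Omega_0+O(|z|^2)$ with $\Omega_0=dd^c|z|^2$. Put $q=|z|^2+\tau^2$. For $p>0$, the sum of the $n-1$ smallest eigenvalues of $dd^c(-q^{-p})$ with respect to $\Omega_0$ is
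\[
p\,q^{-p-1}\bigl(n-1-(p+1)|z|^2/q\bigr).
\]
For $p=n-2$ this equals $(n-1)(n-2)\tau^2q^{-n}$. For $p=n-\frac52$ it is at least $\frac p2q^{3/2-n}$, and for small $q$ this absorbs the error $O(q^{2-n})$ made by replacing $\Omega_0$ with $\Omega$. So $\phi=-q^{2-n}-q^{5/2-n}$ satisfies $dd^c\phi\wedge\Omega^{n-2}\geq0$ on a fixed ball $|z|\leq r_0$, and $dd^c\phi\wedge\Omega^{n-2}\geq C^{-1}\tau^{2-2n}\Omega^{n-1}$ on $|z|\leq\tau$. Let $\psi$ be a fixed cut-off function, supported in the first ball and equal to $1$ near the origin. Testing the first equation of \eqref{P} with $\psi\phi$ gives the bound for small $\tau$, which suffices.
\end{D}

We need to smooth $P$ without destroying \eqref{P}. We use functions of the Laplacian with finite propagation speed, as in \cite{CGT}. Let $k\geq0$ be a smooth radial function of integral $1$ supported in the unit ball of $\R^{2n}$. Let $k_*$ be its push-forward to a coordinate axis, and set
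\[
A_\delta=\int_{-1}^1k_*(s)\cos(\delta s\sqrt\square)\,ds .
\]
In flat space this is convolution with $\delta^{-2n}k(\cdot/\delta)$. On $\tM$ it is defined near any point $x$ at which $\tau=\delta/\sqrt{\sigma(x)}$ is small, since only the ball of $\Omega$-radius $\delta$ is involved. It is symmetric and preserves types. It commutes with $d$, $d^c$ and the wedge product with $\Omega$, because $\square$ does.

Rescale that ball to radius $1$, and use normal coordinates and a radially parallel frame. The coefficients of $\square$ then differ from the flat ones by $O(\tau^2)$ in every $C^r$ norm. By Duhamel's formula so do the kernels. Hence the kernel of $A_\delta$ is supported at $\Omega$-distance $d_\Omega\leq\delta$, and there it equals
\begin{equation}\label{kernel}
\delta^{-2n}\bigl(k(d_\Omega/\delta)\,\Pi+O(\tau^2)\bigr).
\end{equation}
Here $\Pi$ is parallel transport, which preserves positivity.

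\begin{lem}\label{smooth}
For every large $T$ there is a smooth semipositive $(1,1)$-form $R$ of weight $2-n$ with the following properties.
\begin{enumerate}
\item $C^{-1}\leq\int|R|\,dv\leq C$, and $\int\dist(x,\cdot)^{2-2n}|R|\,dv\leq CT$ for all $x\in M$.
\item Fix $b>0$ and $C_1>0$. Let $u=b\ell+f$ with $f\in C^\infty(M,\R)$, $|f|\leq C_1\log T$ and $\Delta u\geq|\partial u|^2$. Put $V=\int R\wedge du\wedge d^cu\wedge\Omega^{n-2}$. Then
\[
\int R\wedge dd^cu\wedge\Omega^{n-2}\leq\frac CT\bigl(\log T+\sqrt V\bigr),
\]
where $C$ may depend on $b$ and $C_1$.
\end{enumerate}
\end{lem}

\begin{D}
Write $t=-\log\tau=\frac12\ell-\log\delta$. Choose a smooth $k_1\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and set
\[
N_t(x)=\tau^{2-2n}\int k_1\bigl(\dist(x,y)/\tau\bigr)\,dm(y).
\]
Then $N_t\leq C$ by Lemma~\ref{hb}, and $\int N_t\,dv\leq C\tau^2$. By \eqref{kernel} there is $C_0$ such that
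\begin{equation}\label{loss}
|A_\delta P|\leq C\tau^{-2}N_t,\qquad A_\delta P+E_t\geq0,\qquad\text{where }E_t=C_0N_t\,\sigma^{1-n}\Omega .
\end{equation}

Let $\kappa_0$ be a smooth probability density supported in $[1,2]$, and $\kappa(t)=T^{-1}\kappa_0(t/T)$. Since $\kappa_0'^2\leq C\kappa_0$,
\begin{equation}\label{kappa}
\int(|\kappa'|+|\kappa''|)\,dt\leq C/T,\qquad\int\kappa'^2/\kappa\,dt\leq C/T^2 .
\end{equation}
Define
\[
P_T=\int_0^\infty\kappa(t)\,A_\delta P\,\frac{d\delta}\delta,\qquad E=\int\kappa(t)E_t\,dt,\qquad R=P_T+E .
\]
A deck transformation multiplies $\delta$ and $\sqrt\sigma$ by the same factor, so these forms have weight $2-n$. By \eqref{loss}, $R\geq0$. By the symmetry of $A_\delta$, for every fixed smooth form $\eta$ of weight $n-2$,
\begin{equation}\label{weak}
\int P_T\wedge\eta=\int P\wedge\eta+O(e^{-T}).
\end{equation}
This gives the bounds on the mass of $R$. The measure $\tau^{-2}N_t\,dv$ has density at most $C\tau^{-2}$, and gives mass at most $Cr^{2n-2}$ to balls of radius $r\geq\tau$. So its potential is at most $C(1+t)$. This proves the first property.

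Now turn to the second. The operator $1-\sigma\Delta$ on $M$ has a Green kernel comparable to $\dist^{2-2n}$. Apply its inverse to
$(1-\sigma\Delta)f=f+b\,\sigma\Delta\ell-\sigma\Delta u$. Since $\Delta u\geq0$, we get
\begin{equation}\label{riesz}
\int\dist(y,\cdot)^{2-2n}\,\sigma\Delta u\,dv\leq C\log T\qquad\text{for all }y\in M .
\end{equation}
In particular $\int|df|^2dv\leq C\log T$.

The term containing $E$ is controlled by the averaging over scales. We have
\[
\int\kappa(t)\,\tau^{2-2n}k_1(r/\tau)\,dt\leq CT^{-1}r^{2-2n}.
\]
Hence Fubini's theorem and \eqref{riesz} give
\[
\int E\wedge dd^cu\wedge\Omega^{n-2}\leq\frac CT\iint\dist(y,x)^{2-2n}(\sigma\Delta u)(x)\,dv(x)\,dm(y)\leq\frac{C\log T}T .
\]
By \eqref{weak} and \eqref{P}, $\int P_T\wedge dd^c\ell\wedge\Omega^{n-2}\leq Ce^{-T}$.

It remains to treat $P_T\wedge dd^cf$. For each $\delta$ the form $B_\delta=A_\delta P\wedge\Omega^{n-2}$ is $dd^c$-closed. So $B_\delta\wedge dd^c(\kappa f)$ is exact, with a primitive whose integral over $d\delta/\delta$ has weight $0$. Therefore
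\[
\int P_T\wedge dd^cf\wedge\Omega^{n-2}
=-\int\!\!\int_0^\infty B_\delta\wedge\Bigl(f\,dd^c\kappa+\tfrac12\kappa'\,(d\ell\wedge d^cf+df\wedge d^c\ell)\Bigr)\frac{d\delta}\delta ,
\]
where $dd^c\kappa=\frac12\kappa'dd^c\ell+\frac14\kappa''d\ell\wedge d^c\ell$. By \eqref{loss} and \eqref{kappa}, the part containing $f\,dd^c\kappa$ is at most $C\log T/T$. In the other part write $A_\delta P=(A_\delta P+E_t)-E_t$. The first summand is semipositive, so by the Cauchy--Schwarz inequality and \eqref{kappa} it contributes at most
\[
\frac CT\Bigl(\int R\wedge df\wedge d^cf\wedge\Omega^{n-2}\Bigr)^{1/2}\leq\frac CT(1+\sqrt V).
\]
The second contributes at most $CT^{-1}\int|df|\,dv$, because $N_t\leq C$. Adding up proves the claim.
\end{D}

\section{The convexity theorem}\label{convexity}

\begin{teo}\label{currents}
If $M$ is not convex, then for every $a\in[n-2,\,2n-4]$ there is a non-zero closed positive $(1,1)$-current of weight $-a$ on $\tM$.
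\end{teo}

\begin{D}
Let $R$ be as in Lemma~\ref{smooth}, and put $b=(n-2)/2$. The weight $-b$ is the one for which $\alpha\wedge\alpha\wedge\Omega^{n-2}$ can be integrated over $M$.

{\em A semilinear equation.} We look for a positive function $Y$ of weight $-b$ with
\begin{equation}\label{Y}
-\Delta Y=\frac{\tr R}{Y}.
\end{equation}
By Lemma~\ref{green} there are positive functions $H$ and $Y_0$, of weights $-2b$ and $-b$, with $-\Delta H=\tr R$ and $-\Delta Y_0=\sigma^b\tr R$. Then $\sqrt{2H}$ is a supersolution of \eqref{Y}, and for small $\varepsilon$ the function $\varepsilon Y_0$ is a smaller subsolution. So there is a smooth solution between them.

Put $h=\sigma^bY$, a function on $M$. The first property of $R$ gives $\sigma^{2b}H\leq CT$, hence $h\leq C\sqrt T$. Let $A=\int h^{-1}|R|\,dv$, so that $A\geq C^{-1}T^{-1/2}$. By \eqref{Y} and Lemma~\ref{green}, $h\geq A/C$ and $\int h\,dv\leq CA$. The first of these inequalities gives $A\leq C/A$. In conclusion
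\begin{equation}\label{h}
C^{-1}T^{-1/2}\leq h\leq CT^{1/2},\qquad A\leq C,\qquad\int h\,dv\leq C .
\end{equation}

{\em The Hodge index inequality.} Set $u=-\log Y=b\ell-\log h$. Then
\[
dd^cu=-Y^{-1}dd^cY+du\wedge d^cu ,
\]
so $\Delta u\geq|\partial u|^2$, and the second property of $R$ applies to $u$. By \eqref{Y} the real $(1,1)$-form
\[
\alpha=-dd^cY-R/Y
\]
is primitive. It has weight $-b$, and $\int\alpha^2\wedge\Omega^{n-2}=-c_n\int|\alpha|^2dv$ with $c_n>0$. Expand the square. The term $(dd^cY)^2\wedge\Omega^{n-2}$ integrates to zero by Stokes' theorem, and $R^2\wedge\Omega^{n-2}\geq0$. What is left is
\[
c_n\int|\alpha|^2dv+2V\leq2\int R\wedge dd^cu\wedge\Omega^{n-2},\qquad V=\int R\wedge du\wedge d^cu\wedge\Omega^{n-2}.
\]
Lemma~\ref{smooth} now gives
\begin{equation}\label{small}
\int|\alpha|^2dv+V\leq\frac{C\log T}{T}.
\end{equation}

{\em Change of weight.} Fix $0\leq p<2$ and put $a=(n-2)(1+p/2)$. The form $Q=Y^pR$ is semipositive of weight $-a$. Its mass is $Z=\int h^p|R|\,dv$. By H\"older's inequality and \eqref{h},
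\[
Z\geq A^{-p}\Bigl(\int|R|\,dv\Bigr)^{1+p}\geq C^{-1}.
\]
Since $Q=-Y^{p+1}(dd^cY+\alpha)$, we have
\begin{equation}\label{dQ}
dQ=(p+1)\bigl(-Y^p\,du\wedge R+Y^p\,dY\wedge\alpha\bigr)-d\bigl(Y^{p+1}\alpha\bigr).
\end{equation}
Diagonalizing $R$ shows that, pointwise,
\[
|du\wedge R|^2\,dv\leq C\,|R|\;R\wedge du\wedge d^cu\wedge\Omega^{n-2}.
\]
Let $\eta$ be a fixed smooth $(2n-3)$-form of weight $a$. Pair \eqref{dQ} with $\eta$ and integrate the last term by parts. The Cauchy--Schwarz inequality and \eqref{small} give
\[
\Bigl|\int dQ\wedge\eta\Bigr|^2\leq C_\eta\,\frac{\log T}T\int\bigl(h^{2p}|R|+h^{2p}|dh|^2+h^{2p+2}\bigr)dv .
\]

Write \eqref{Y} as an equation for $h$, multiply it by $h^{2p+1}$ and integrate. This gives
\[
\int h^{2p}|dh|^2dv\leq C\int\bigl(h^{2p}|R|+h^{2p+2}\bigr)dv .
\]
By Rellich's theorem applied to $h^{p+1}$, for every $\varepsilon>0$,
\[
\int h^{2p+2}dv\leq\varepsilon\int h^{2p}|dh|^2dv+C_\varepsilon\Bigl(\int h\,dv\Bigr)^{2p+2}.
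\]
With \eqref{h}, all three integrals are therefore bounded by $C(1+\int h^{2p}|R|\,dv)\leq CT^{p/2}Z$. It follows that
\[
\Bigl|\frac1Z\int dQ\wedge\eta\Bigr|^2\leq C_\eta\,T^{p/2-1}\log T\longrightarrow0\qquad(T\to\infty).
\]
The forms $Q/Z$ have mass $1$, so a subsequence converges to a non-zero closed positive current of weight $-a$. The case $a=2n-4$ follows by a further weak limit of currents of mass $1$.
\end{D}

Since $n\geq3$, the interval in the theorem contains $[n-2,n-1]$.

\begin{teo}\label{main}
Let $M$ be a compact locally conformal K\"ahler manifold of dimension $n\geq3$, not globally conformal K\"ahler. The following are equivalent.
\begin{enumerate}
\item $M$ is convex.
\item $\tM$ has no non-zero closed positive $(1,1)$-current of weight $2-n$.
\item $\beta_2=0$, and $\tM$ has no positive pluriharmonic function of weight $1-n$.
\end{enumerate}
If they hold, then $\beta_3=0$. Moreover, for every holomorphic vector bundle $\mathcal E$ on $M$ and all large integers $j$,
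\begin{equation}\label{AG}
H^q(M,\mathcal E\otimes L^{-j})=0\quad(q\leq1),\qquad H^q(M,\mathcal E\otimes L^{j})=0\quad(q\geq n-1).
\end{equation}
\end{teo}

\begin{D}
Let $Q$ be a closed current of weight $2-n$ and $u=\ell+f$. Since $d^cu$ has weight $0$, Stokes' theorem gives $\int Q\wedge dd^cu\wedge\Omega^{n-2}=0$. So the first condition implies the second. The converse is contained in Theorem~\ref{currents}.

Suppose that $M$ is convex. The theorem of Andreotti and Grauert \cite{AG} says that if the curvature of a line bundle $L$ on a compact complex $n$-manifold has two positive eigenvalues everywhere, then $H^q(\mathcal E\otimes L^j)=0$ for $q\geq n-1$ and $j$ large. With Serre duality this is \eqref{AG}. Hence $h^{p,q}=0$ for $q\leq1$. By Lemma~\ref{hodge} the same holds for $p\leq1$, and $\beta_k=0$ for $k\leq3$. If $y>0$ were pluriharmonic of weight $1-n$, then $y^r\,dy\wedge d^cy$ would be closed, semipositive and non-zero for every real $r$. For a suitable $r$ it has weight $2-n$, which is excluded. So the third condition holds.

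Finally suppose that $\beta_2=0$ and that $M$ is not convex. By Lemma~\ref{hodge}, there is no non-zero harmonic $(1,1)$-form of weight $-a$ for $a$ outside a discrete set. Take such an $a\in(n-2,n-1)$, and a current $Q$ of weight $-a$ as in Theorem~\ref{currents}. By Lemma~\ref{green} there is a non-zero $F_a\leq0$ of weight $-a$ with $\Delta F_a=\tr Q$. The current $Q-dd^cF_a$ is closed and primitive, hence coclosed, hence a smooth harmonic form. So it vanishes, and $F_a$ is plurisubharmonic.

Normalize by $\int|F_a|\,dv=1$ and let $a\to n-1$. A subsequence converges in $L^1_{\rm loc}$ to a non-zero plurisubharmonic function $F\leq0$ of weight $1-n$. In this weight $\int dd^cF\wedge\Omega^{n-1}=0$, so $F$ is pluriharmonic. By the maximum principle $-F$ is positive. Thus the third condition fails.
\end{D}

\begin{oss}
The definition of convexity involves $\Omega$. By the theorem, it depends only on the complex structure and the Lee class.
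\end{oss}

\begin{cor}\label{top}
The manifold $M$ is convex, and so $\beta_3=0$, in each of the following cases:
\begin{enumerate}
\item the Morse--Novikov class $[\Omega]^{n-1}\in H^{2n-2}(M,L^{n-1})$ is zero;
\item $\beta_2=0$ and $H^1(M,L^{1-n})=0$;
\item $\beta_2=0$ and $\pi_1(M)$ is virtually nilpotent.
\end{enumerate}
\end{cor}

\begin{D}
A non-zero closed positive current of weight $1-n$ pairs positively with $\Omega^{n-1}$. So the first case follows from Theorem~\ref{currents}.

Let $y>0$ be pluriharmonic of weight $1-n$. The form $d^cy$ is closed. If $d^cy=df$ with $f$ of weight $1-n$, then $f$ is harmonic, and $f/y$ is constant by the maximum principle on $M$. Then $d^cy$ is proportional to $dy$, which forces $dy=0$. This is absurd, so $H^1(M,L^{1-n})\neq0$. A non-zero class in this group gives a non-abelian representation of $\pi_1(M)$ in the orientation preserving affine group of $\R$, and its image is not virtually nilpotent. The other two cases now follow from Theorem~\ref{main}.
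\end{D}

\section{Locally conformal K\"ahler threefolds}\label{three}

\subsection{Chern numbers}

In dimension three the two ranges in \eqref{AG} cover all degrees.

\begin{teo}\label{chern}
Let $M$ be a convex threefold and $\mathcal E$ a holomorphic vector bundle on $M$. Then $\mathcal E\otimes L^s$ is acyclic for all $s$ outside a discrete subset of $\C$. In particular $c_1^3=c_1c_2=c_3=0$.
\end{teo}

\begin{D}
By \eqref{AG}, each of the four groups $H^q(M,\mathcal E\otimes L^s)$ vanishes for some $s$, hence for generic $s$. So $\chi(M,\mathcal E)=0$. Apply this to the Riemann--Roch formulas
\[
\chi(\mathcal O)=\tfrac1{24}c_1c_2,\qquad\chi(K^{-1})=\tfrac12c_1^3+3\chi(\mathcal O),\qquad\chi(T^*M)=\chi(\mathcal O)-\tfrac12c_3 .
\]
\end{D}

\subsection{The pluriharmonic case}

To remove the hypothesis on pluriharmonic functions we use two facts about a closed connected symplectic $4$-manifold $(X,\Omega)$. If $b^+>1$ and $c_1\cdot[\Omega]=0$, then $c_1$ is torsion \cite{Ta2}. If $c_1$ is torsion, then $b^+\leq3$ \cite{Ba,Li}.

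\begin{pro}\label{levi}
Let $M$ be a threefold with $\beta_2=0$ such that $\tM$ contains no compact analytic subset of positive dimension. If $y>0$ is pluriharmonic of weight $-2$, then $dy$ has no zeros.
\end{pro}

\begin{D}
Let $W\subset M$ be an irreducible analytic subset such that $y$ is constant on the irreducible components of its preimage. These components have trivial stabilizer in $\Gamma$, so they are compact, and $W$ is a point. In particular the holomorphic form $\partial y$ has finitely many zeros modulo $\Gamma$.

{\em First we show that $b_1(M)=1$.} Take a closed real $1$-form on $M$, written locally as $df$. The cokernel of $\Delta$ on functions of weight $0$ is detected by pairing with $y$, and $\int y\,\Delta(\log y)\,\Omega^3<0$. So after adding an exact form and a multiple of $d\log y$ we may assume $\Delta f=0$. Two integrations by parts give
\[
\int\sqrt y\,(dd^cf)^2\wedge\Omega=-\int df\wedge d^cf\wedge dd^c\sqrt y\wedge\Omega .
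\]
The left side is non-positive because $dd^cf$ is primitive. The right side is non-negative because $dd^c\sqrt y=-\frac14y^{-3/2}dy\wedge d^cy$. Hence $\partial f$ is holomorphic and $\partial f\wedge\partial y=0$. By Hartogs' theorem $\partial f=\varphi\,\partial y$, with $\varphi$ holomorphic of weight $2$ and $d\varphi\wedge\partial y=0$.

Suppose $\varphi\not\equiv0$. Then $y$ is constant on each component of the divisor of $\varphi$, so this divisor is empty. Thus $\log|\varphi|+\log y$ is a smooth function on $M$ whose Laplacian is non-positive and not identically zero. This is impossible, so $df=0$.

It follows that $\Gamma=\Z$ and that $y\colon\tM\to\R_+$ is proper. Let $\gamma$ be a generator and $\lambda=\rho(\gamma)$.

{\em Now suppose that $dy$ vanishes at $x_0$.} Near $x_0$ write $y={\rm Im}\,w$, where $w$ is holomorphic with an isolated critical point. For small $\varepsilon>0$ the level $S=\{y=y(x_0)+\varepsilon\}$ is a smooth closed $5$-manifold. It is connected. Indeed, after small local perturbations all critical points of $y$ are non-degenerate of index $3$, so $\tM$ is obtained from $S$ by attaching $3$-cells.

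The form $\xi=d^cy$ is closed and nowhere zero on $S$. Its leaves are complex surfaces, and $\int_S\Omega^2\wedge\xi\neq0$. One of the leaves contains a Milnor fibre of $w$, hence an embedded sphere $\Sigma$ of self-intersection $-2$. The class $[\xi|_S]$ is not a multiple of a rational class, for otherwise the leaves would be compact.

Since $\beta_2=0$, the space $H^2(\tM,\Q)$ is finite dimensional. The class $[\Omega]$ is a non-zero eigenvector of $\gamma^*$, so $\lambda$ is algebraic. Let $U\subset H^2(\tM,\R)$ be the kernel of its minimal polynomial evaluated at $\gamma^*$. This is a rational subspace containing $[\Omega]$. On $U\otimes\C$ the map $\gamma^*$ is diagonalizable, and its eigenvalues are the conjugates of $\lambda$. None of them equals $\lambda^2$, since otherwise all the $\lambda^{2^j}$ would be conjugate. The classes $[S]$, $c_1(\tM)$ and $p_1(\tM)$ are $\gamma$-invariant, whereas $\gamma^*\xi=\lambda^{-2}\xi$. Therefore
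\begin{equation}\label{rat}
\int_Sp_1\cup\xi=0,\qquad\int_Sc_1\cup e\cup\xi=0\quad\text{for all }e\in U .
\end{equation}

These equations define a rational subspace of $H^1(S,\R)$. Choose closed forms $\xi_j\to\xi$ on $S$ whose classes are rational and lie in this subspace. We may take $\xi_j=\xi$ on a fixed simply connected neighbourhood of $\Sigma$. The period group of $\xi_j$ is $\varepsilon_j\Z$, and $\varepsilon_j\to0$ because $[\xi|_S]$ is not a multiple of a rational class.

For large $j$, a fibre $X_j$ of the resulting submersion $S\to\R/\varepsilon_j\Z$ is a closed connected $4$-manifold on which $\Omega$ is symplectic. Its classes $c_1$ and $p_1$ are restricted from $\tM$. By \eqref{rat} it has signature $0$ and $c_1\cdot[\Omega]=0$. As $\varepsilon_j\to0$, it eventually contains four disjoint parallel copies of $\Sigma$. Hence $b^+(X_j)=b^-(X_j)\geq4$, against the two facts recalled above.
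\end{D}

\begin{teo}\label{euler}
Let $M$ be a compact locally conformal K\"ahler threefold, not globally conformal K\"ahler, with $\chi(M)\neq0$. Then $\beta_2>0$, or $\tM$ contains a compact curve or surface.
\end{teo}

\begin{D}
Assume that neither holds. If $M$ is convex, then $\chi(M)=c_3=0$ by Theorem~\ref{chern}. Otherwise Theorem~\ref{main} gives a positive pluriharmonic function $y$ of weight $-2$. By Proposition~\ref{levi}, $d\log y$ is a nowhere vanishing $1$-form on $M$, and again $\chi(M)=0$.
\end{D}

\section{A class of examples: connected sums with mapping tori}\label{examples}

We first place the usual classes on the two sides of Theorem~\ref{main}.

\begin{exa}
Vaisman manifolds, and in particular the compact Vaisman reductions of \cite{GOP} of dimension at least $3$, have $[\Omega]=0$ and are convex. A locally conformal K\"ahler Oeljeklaus--Toma manifold is covered by $\mathbb H^{n-1}\times\C$, and its standard K\"ahler form is $i\,dz\wedge d\bar z$ plus an exact form of weight $1$. So $[\Omega]^2=0$, and it is convex for $n\geq3$, although it has no potential.
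\end{exa}

\begin{exa}
If $\tM$ contains a compact divisor $D$, then $\sum_\gamma\rho(\gamma)^a\gamma^*[D]$ is a closed positive current of weight $-a$ for every real $a$. So $M$ is not convex. This applies to blow-ups at points and to Kato manifolds with an exceptional divisor. Blowing up a point of a Vaisman threefold gives $\beta_2=1$ and $\chi=2$. So the conclusion of Theorem~\ref{chern} does fail without convexity.
\end{exa}

The obstruction applies to manifolds whose monodromy in degree two is arbitrary, so that a K\"ahler form on the covering need not be exact.

\begin{exa}
Let $N$ be the mapping torus of an orientation preserving diffeomorphism of a closed simply connected manifold of dimension $2n-1\geq5$. For $k\geq1$ let
\[
M=N\;\#\;k\,(S^3\times S^{2n-3}).
\]
Then $\pi_1(M)=\Z$, so $M$ is not K\"ahler. The infinite cyclic covering has finite dimensional $H_2$ and infinite dimensional $H_3$. Thus $\beta_2=0$ and $\beta_3>0$ for every non-zero class in $H^1(M,\R)$. By Corollary~\ref{top}, no complex structure on $M$ admits a locally conformal K\"ahler metric.

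If $n=3$ and the fibre is spin, then $M$ is a spin $6$-manifold, hence almost complex. By \cite{EM}, a closed almost complex manifold with $b_1>0$ is locally conformal symplectic. So the obstruction does not come from the underlying locally conformal symplectic structure.
\end{exa}

\end{document}
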